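\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\Cs}{\mathcal C}
\newcommand{\X}{\mathsf X}
\newcommand{\un}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tv}{\mathrm{TV}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp limit theorems for adaptive MCMC]{Sharp limit theorems for adaptive MCMC, and the Adaptive Metropolis algorithm without drift conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J05, 65C05}
\keywords{Adaptive Markov chain Monte Carlo, subgeometric drift, law of large numbers, Adaptive Metropolis.}

\begin{abstract}
Under a drift condition $P_\theta V\le V-\phi(V)+b\un_\Cs$ and diminishing adaptation, the strong law of large numbers for functions of growth $\psi(V)$ is guaranteed if and only if $\int^\infty\psi(v)/(v\phi(v))\,dv<\infty$. This gives the optimal form of a theorem of Atchad\'e and Fort and shows that its missing endpoint is false. We then prove that the original, unconstrained Adaptive Metropolis algorithm is ergodic for every target with enough moments and no thin spikes, without any drift or contour condition. The condition on spikes cannot be dropped: the algorithm can be transient for a target with moments of all orders.
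\end{abstract}

\maketitle

\section{Introduction}

An adaptive MCMC algorithm draws $X_{n+1}$ from $P_{\theta_n}(X_n,\cdot)$, where every kernel $P_\theta$ preserves a target $\pi$ and $\theta_n$ is computed from the past. One wants the law of $X_n$ to converge to $\pi$, and the averages of $f(X_n)$ to converge to $\pi(f)$.

Atchad\'e and Fort \cite{AF} proved both properties under diminishing adaptation and the drift condition $P_\theta V\le V-cV^{1-\alpha}+b\un_\Cs$. Their strong law covers $|f|\le V^\beta$ with $\beta<1-\alpha$. For a Markov chain $\beta=1-\alpha$ is allowed, and they attribute the difference to their method of proof.

We first find the exact range, for a general drift rate and under fewer assumptions. In the polynomial case the strong law holds for $|f|\le V^{1-\alpha}/\log^{1+\eta}(1+V)$, $\eta>0$. It can fail for $\eta=0$, even when successive kernels differ by $O(1/n)$. The same integral test gives convergence of the marginals in a weighted norm.

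We then consider the Adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen \cite{HST}. It is treated in \cite{AF} for sub-exponential targets, with the parameter confined to a compact set. Without such a constraint, the results we know of on unbounded domains need super-exponential tails with regular contours \cite{SV,FMP}. We prove ergodicity of the unconstrained algorithm under a polynomial moment condition and a weak local condition. This covers sub-exponential targets, all log-concave targets, and many targets with polynomial tails, irregular contours or infinitely many modes. Finally, we disprove the natural conjecture that moments alone suffice.

Section \ref{sec:res} states and discusses the general results. Section \ref{sec:ex} contains the example showing their optimality, and the results on AM. The remaining proofs are in Section \ref{sec:proofs} and the appendices.

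\section{Statement of the results and discussion}\label{sec:res}

\subsection{Notations}
Let $\{P_\theta,\theta\in\Theta\}$ be a jointly measurable family of Markov kernels on $\X$, with $\pi P_\theta=\pi$. An adaptive chain is a process $(X_n,\theta_n)$, adapted to a filtration $(\F_n)$, such that $\PP(X_{n+1}\in\cdot\mid\F_n)=P_{\theta_n}(X_n,\cdot)$. We write $\|\mu\|_W=\sup_{|f|\le W}|\mu(f)|$ and $\|\mu\|_\tv=\|\mu\|_1$. The space of measurable $f$ with $f/W$ bounded is $\mathcal L_W$. Put
\[
D_n=\sup_x\|P_{\theta_n}(x,\cdot)-P_{\theta_{n-1}}(x,\cdot)\|_\tv ,
\]
which is assumed measurable. Positive constants $c,C$ may change from line to line.

Throughout, $\phi,\psi:[1,\infty)\to(0,\infty)$ are non-decreasing, while $\phi(v)/v$ and $\psi(v)/\phi(v)$ are non-increasing. Set
\[
\J(\psi)=\int_1^\infty\frac{\psi(v)}{v\,\phi(v)}\,dv,\qquad w_j=\frac{\psi(2^j)}{\phi(2^j)} .
\]
Thus $\J(\psi)<\infty$ if and only if $\sum_jw_j<\infty$.

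\subsection{Convergence of the marginals}
\begin{itemize}
\item[\bf A1] There are $V:\X\to[1,\infty)$, a set $\Cs$ and $b<\infty$ such that $P_\theta V\le V-\phi(V)+b\un_\Cs$ for all $\theta$.
\item[\bf A2] For each $a$, $\sup_\theta\sup_{V(x)\le a}\|P^n_\theta(x,\cdot)-\pi\|_\tv\to0$.
\item[\bf B1] $D_n\to0$ in probability.
\end{itemize}

\begin{theo}\label{th:marg}
Assume A1, A2, B1, $\E V(X_0)<\infty$ and $\J(\psi)<\infty$. Then $\|\PP(X_n\in\cdot)-\pi\|_{\psi(V)}\to0$.
\end{theo}

\subsection{Strong law of large numbers}
\begin{itemize}
\item[\bf A3] There are $\rho>0$ and a probability $\nu$ such that $P_\theta(x,\cdot)\ge\rho\,\un_\Cs(x)\nu$ for all $\theta,x$.
\item[\bf B2] $n^{-1}\sum_{k=1}^nD_k\to0$ almost surely.
\end{itemize}

\begin{theo}\label{th:slln}
Assume A1, A3, B2 and $\J(\psi)<\infty$. For every initial distribution and every $f\in\mathcal L_{\psi(V)}$,
\[
n^{-1}\sum_{k=1}^nf(X_k)\to\pi(f)\qquad\text{a.s.}
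\]
\end{theo}

The hypothesis of the next proposition follows from the adaptation condition used for the strong law in \cite{AF}.

\begin{prop}\label{pr:B2}
Assume A1 and $\J(1)<\infty$. Suppose that for all $a,\eta>0$ there is $m$ such that, for all $k$, $\E[D_{k+m}\mid\F_k]\le\eta$ on $\{V(X_k)\le a\}$. Then B2 holds.
\end{prop}

\subsection{Discussion}

\subsubsection{Optimality}
The normalization of $\phi$ below is harmless, since $\phi$ can be divided by a constant without affecting the integral test.

\begin{theo}\label{th:sharp}
Let $\phi(1)\le1/4$.
\begin{enumerate}
\item[(i)] If $\J(\psi)=\infty$, there are an adaptive chain satisfying A1--A3 and $D_n\le C/n$, and a $\pi$-integrable $f\in\mathcal L_{\psi(V)}$, whose averages almost surely fail to converge to $\pi(f)$. If $\psi=\phi$, the weak law fails too.
\item[(ii)] If $\J(1)=\infty$, there is an adaptive chain satisfying A1--A3, with $D_n\to0$ uniformly, whose marginals do not converge to $\pi$.
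\end{enumerate}
\end{theo}

For $\phi(v)=cv^{1-\alpha}$, the chain in (i) satisfies all the assumptions of \cite[Theorem 2.5]{AF}; convergence in $V^\beta$-norm on level sets follows from A2 and Lemma \ref{le:tail}(i). Hence that theorem is false at $\beta=1-\alpha$. By (ii), Foster's condition ($\phi$ constant) does not ensure ergodicity under diminishing adaptation.

\subsubsection{Comparison with the literature}
By Proposition \ref{pr:B2}, Theorem \ref{th:slln} contains \cite[Theorem 2.5]{AF}. It enlarges the class of functions and allows drift rates as weak as $\phi(v)\asymp\log^{1+\eta}(1+v)$. It also removes the uniform convergence assumption on $P_\theta^n$ and the moment condition on $X_0$.

The weak law in \cite{AF2} also requires $\beta<1-\alpha$. That paper asks, in a closely related setting, about all $\pi$-integrable functions; under our assumptions Theorem \ref{th:sharp}(i) gives a negative answer. The strong laws of \cite{AM,SV,FMP} use geometric drift and summability conditions on the adaptation. Condition B2 is the strongly $1$-waning adaptation of \cite{LV}, whose main theorem concerns uniformly ergodic kernels and bounded functions.

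Convergence of the marginals in total variation under polynomial drift is due to \cite{AF,BRR}, and rates are given in \cite{BR}. The new points here are the weighted norm and the exact threshold for total variation. Adversarial timing of excursions, which underlies Theorem \ref{th:sharp}(ii), is also studied in \cite{Cr}.

\subsubsection{Comments on the methods of proof}
We freeze the parameter on blocks, as in \cite{RR}, and use the martingale decomposition of \cite{AM}. We solve Poisson's equation only for functions supported on a level set, using Nummelin's potential kernel \cite{Nu}. The solution is then bounded and needs no continuity in $\theta$. The tails are controlled separately by a maximal inequality.

For AM, the starting point is that the state and the accumulated statistics together preserve the product of $\pi$ and Lebesgue measure. Product invariant measures play a similar role for self-repelling diffusions \cite{BG}. The determinant inequality of least squares theory \cite{LW} then helps to rule out escape to infinity. Finally, we pass from Lebesgue-averaged statistics to fixed ones by complex perturbation of the Dirichlet form, in the spirit of \cite{Ka}.

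\section{Examples}\label{sec:ex}

\subsection{A toy example: proof of Theorem \ref{th:sharp}}
Let $\X$ be the disjoint union of $\Cs=[0,1)$ and $\{1,2,\dots\}$, with $V=1$ on $\Cs$ and $V(j)=2^j$. Put $p_j=2\phi(2^j)2^{-j}\le1/2$, and choose $\delta_j>0$ with small sum. For $\theta=(J,u)$, $J\ge1$, $u\in[0,1)$, define $P_\theta$ as follows.
\begin{itemize}
\item From $x\in\Cs$, move to $j\ne J$ with probability $\delta_j2^{-j}$. Move to $J$ with probability $2^{-J}$ if $x\in[u,u+\delta_J)$ modulo $1$, and with probability $0$ if not. Otherwise, draw a uniform point of $\Cs$.
\item From $j$, draw a uniform point of $\Cs$ with probability $p_j$, and otherwise stay.
\end{itemize}
On mixtures of the uniform law and the atoms $j$, every $P_\theta$ acts as the same aperiodic positive recurrent countable chain. Hence all the $P_\theta$ preserve the probability $\pi$ proportional to Lebesgue measure on $\Cs$ plus masses $\delta_j2^{-j}/p_j$ at $j$. After one step from $\Cs$ the law is such a mixture, with weight at most $2^{-j}$ at $j$, so A2 holds. A1 and A3 are immediate.

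Given a deterministic sequence $(j_n)$, take $\theta_n=(j_n,X_n)$ if $X_n\in\Cs$ and $\theta_n=(j_n,0)$ otherwise. Then $D_n\le2(2^{-j_n}+2^{-j_{n-1}})$, and from $\Cs$ the chain jumps to $j_n$ with probability $2^{-j_n}$. After the jump, it spends at least $\lceil1/p_{j_n}\rceil$ steps there with probability at least $1/4$. When both happen, call $n$ a \emph{success}.

(i) Normalize $\psi(1)=1$ and let $f=\psi(V)\un_{\Cs^c}$. Since $\pi(f)\le w_0\sum\delta_j$, we may assume $\pi(f)<1/20$. The sequence $2^jw_j$ is non-decreasing and unbounded. Let $j_n=\min\{j\ge1:2^jw_j\ge n\}$. Then $2^{-j_n}\le w_0/n$ and
\[
\sum_{n\ge1}2^{-j_n}=\sum_{j\ge1}2^{-j-1}\lfloor2^jw_j\rfloor=\infty .
\]
On the event that the averages converge to $\pi(f)$, the visits to $\Cs$ have positive lower density. Abel summation gives $\sum2^{-j_n}\un_\Cs(X_n)=\infty$ on this event, and the conditional Borel--Cantelli lemma gives infinitely many successes. A success at $n$ adds at least $\max(\ell,n/2)$ to the sum during the next $\ell=\lceil1/p_{j_n}\rceil$ steps. The average at time $n+\ell$ is then at least $1/3$. So the event is null.

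If $\psi$ is proportional to $\phi$, then $2^{-j_n}\ge c/n$ and $\ell\le n+1$ for large $n$. Under the weak law there would be, with probability tending to one, $n/2$ visits to $\Cs$ in $[n,2n]$. A success in that interval would then have probability bounded below. It makes the average at time $5n$ at least $1/10$, a contradiction.

(ii) Let $j(k)=\min\{j:1/p_j\ge k\}$. The same computation gives $\sum_k2^{-j(k)}=\infty$. Put $j_n=\max(m,j(T_m-n))$ for $T_{m-1}\le n<T_m$, with $T_m$ so large that the sum of $2^{-j_n}$ over this interval exceeds $m$. The events $\{X_n\in\Cs,\ X_{n+1}=\dots=X_{T_m}=j_n\}$ are disjoint and have probability at least $2^{-j_n}\PP(X_n\in\Cs)/4$. Hence $\liminf_n\PP(X_n\in\Cs)=0<\pi(\Cs)$. \qed

\subsection{The Adaptive Metropolis algorithm}\label{sec:AM}
Let $\pi$ be a density on $\R^d$, in a version that vanishes outside the support of the measure, and let $\X=\{\pi>0\}$. Fix $\lambda,\epsilon>0$. Let $P_\Gamma$ be the random walk Metropolis kernel whose increments have the centered Gaussian density $q_\Gamma$ with covariance $\lambda\Gamma$. The algorithm of \cite{HST} starts at $x_0\in\X$ and draws $X_{n+1}\sim P_{\Gamma_n}(X_n,\cdot)$, where $\Gamma_n=\Sigma_n+\epsilon\,\Id$ and
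\[
\mu_n=\frac1{n+1}\sum_{k=0}^nX_k,\qquad\Sigma_n=\frac1n\sum_{k=0}^n(X_k-\mu_n)(X_k-\mu_n)^T .
\]
For $n<n_0$, with $n_0\ge1$, a fixed positive definite $\Gamma_0$ is used instead. There is no projection or truncation. We exclude thin spikes as follows.
\begin{itemize}
\item[\bf D1] There are $c>0$ and $\kappa\ge0$ such that, for all $x\in\X$,
\[
\int_{|z|\le1}\Big(1\wedge\frac{\pi(x+z)}{\pi(x)}\Big)dz\ge c\,(1+|x|)^{-\kappa}.
\]
\end{itemize}

\begin{theo}\label{th:AM}
Assume D1 and put $N=d(d+3)/2$. There is $p=p(d,\kappa,\lambda)<\infty$ such that, if $\int|x|^p\pi(x)dx<\infty$, then:
\begin{enumerate}
\item[(i)] $\|\PP(X_n\in\cdot)-\pi\|_\tv\to0$;
\item[(ii)] $n^{-1}\sum_{k=1}^nf(X_k)\to\pi(f)$ a.s.\ for every measurable $f$ such that
\[
\int|f|\,(1+|x|+\log^+|f|)^{20N+4}\,d\pi<\infty ;
\]
\item[(iii)] $\mu_n$ and $\Sigma_n$ converge a.s.\ to the mean and covariance of $\pi$.
\end{enumerate}
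\end{theo}

If $\pi$ has all moments, (ii) includes $L^r(\pi)$ for every $r>1$. Condition D1 holds in the following cases.
\begin{itemize}
\item The targets of \cite[Section 3.2]{AF} and of \cite{SV}, with $\kappa=0$. Their contour condition makes $\pi$ increase in a cone of fixed aperture at each distant point.
\item Bounded densities with compact support, as in \cite{HST}, with $\kappa=0$.
\item Positive densities with $|\nabla\log\pi(x)|\le C(1+|x|)^m$, $m\ge0$, with $\kappa=md$. This allows arbitrary multimodality, and Student laws.
\item Log-concave densities, with $\kappa=d$. If $\pi\ge c$ on a ball $B$, then $\pi\ge c'\pi(x)$ on $(1-t)x+tB$, for $t=1/(C+|x|)$.
\end{itemize}
Thus Theorem \ref{th:AM} applies to the targets of \cite{HST,SV,FMP,AF}. Unlike the recent criterion of \cite{Ch}, it does not presuppose tightness of the state or of the parameter. The next result shows that D1 cannot be omitted.

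\begin{theo}\label{th:counter}
Let $d=2$, $\lambda,\epsilon>0$, $n_0=1$ and $\Gamma_0=\epsilon\,\Id$. There are a locally bounded density $\pi$ with moments of all orders and a point $x_0\in\X$ such that $\PP(|X_n|\to\infty)\ge1/2$.
\end{theo}

Our exponent $p$ is large and has not been optimized. We do not know the least admissible $p$, whether (ii) holds on all of $L^1(\pi)$, or whether boundedness of $\pi$ can replace D1.

\section{Proofs of the results of Section \ref{sec:res}}\label{sec:proofs}

\subsection{Preliminary results}
Write $V_n=V(X_n)$.

\subsubsection{Freezing the parameter}
For $|h|\le1$ and $\eta>0$,
\begin{equation}\label{eq:freeze}
\big|\E h(X_{k+\ell})-\E P_{\theta_k}^\ell h(X_k)\big|\le\ell^2\eta+2\PP\Big(\max_{k<i\le k+\ell}D_i>\eta\Big).
\end{equation}
Indeed, stop $P_{\theta_k}^{k+\ell-i}h(X_i)$ at the first $i>k$ with $D_i>\eta$. Before that time its conditional mean increments are at most $\ell\eta$ in absolute value.

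\begin{lemma}\label{le:poisson}
Let $\pi P=\pi$, $P(x,\cdot)\ge\rho\un_\Cs(x)\nu$ and $\pi(\Cs)>0$. Put $K=P-\rho\un_\Cs\otimes\nu$ and $G=\sum_{j\ge0}K^j$. Then $G\un_\Cs\le1/\rho$. If $\pi(f)=0$ and $G|f|$ is bounded, then $g=Gf$ solves $g-Pg=f$.
\end{lemma}
\begin{proof}
The first claim follows from $\rho\un_\Cs=1-K1$. Next, $g-Pg=f-\rho\nu(g)\un_\Cs$, and integrating against $\pi$ gives $\nu(g)=0$.
\end{proof}

If $g$ is bounded, chosen $\F_k$-measurably, and $g-P_{\theta_k}g=f$, then
\begin{equation}\label{eq:block}
\Big|\sum_{i=k}^{k+\ell-1}\big\{f(X_i)-\Delta_{i+1}\big\}\Big|\le|g|_\infty\Big(2+\ell\sum_{i=k+1}^{k+\ell-1}D_i\Big),
\end{equation}
where $\Delta_{i+1}=g(X_{i+1})-P_{\theta_i}g(X_i)$ are martingale differences. This is because $f(X_i)-\Delta_{i+1}=g(X_i)-g(X_{i+1})+(P_{\theta_i}-P_{\theta_k})g(X_i)$.

\subsubsection{Control of the tails}
Under A1, for every $a\ge1$,
\begin{equation}\label{eq:trunc}
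P_\theta(V\wedge a)\le V\wedge a-\phi(V)\un_{\{V\le a\}}+b\un_\Cs .
\end{equation}
Integration gives $\pi(\phi(V))\le b\pi(\Cs)$. Hence $\pi(\Cs)>0$ and $\pi(\psi(V))<\infty$.

\begin{lemma}\label{le:tail}
Assume A1 and $\J(\psi)<\infty$.
\begin{enumerate}
\item[(i)] $\sup_n\E[\psi(V_n)\un_{\{V_n\ge a\}}]\le C(\E V_0+b)\int_a^\infty\psi(v)/(v\phi(v))\,dv$.
\item[(ii)] $\lim_{a\to\infty}\sup_nn^{-1}\sum_{k<n}\psi(V_k)\un_{\{V_k>a\}}=0$ a.s.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $a_0=a$, $a_{k+1}=a_k+\phi(a_k)$ and $u_k=1\wedge(V/a_k)$. For $v\le a_{k+1}$ we have $v-\phi(v)\le va_k/a_{k+1}$. Therefore $P_\theta u_k\le u_{k+1}+b/a_k$ everywhere. Iterating,
\[
\PP(V_n\ge a)\le\E u_0(X_n)\le(\E V_0+b)\sum_{k\ge0}\frac1{a_k}\le C(\E V_0+b)\int_a^\infty\frac{dv}{v\phi(v)} .
\]
The last step uses $a_{k+1}\le Ca_k$ and $\phi(a_{k+1})\le C\phi(a_k)$. As $\psi\un_{[a,\infty)}$ is non-decreasing, (i) follows.

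(ii) Condition on $\F_0$. Fix $j$ and put $Z_n=\sum_{k<n}\phi(V_k)\un_{\{V_k\le2^j\}}$ and $Y_j=\sup_nZ_n/n$. By \eqref{eq:trunc}, $Z_n\le V_0+bn+M_n$, where $M$ is a centered martingale with increments bounded by $2^j$. Thus $\E Z_n\le V_0+bn$ and $\E|M_n|\le2^j\sqrt n$. Since $Y_j\le2\sup_i2^{-i}Z_{2^i}$,
\[
\E Y_j\le2\sum_{i\le2j}2^{-i}(V_0+b2^i)+2(V_0+b)+2\sum_{i>2j}2^{j-i/2}\le C(V_0+j).
\]
For $v>2^J$ we have $\psi(v)\le\phi(v)\sum_{j\ge J}(w_j-w_{j+1})\un_{\{v\le2^{j+1}\}}$. So for $a=2^J$ the supremum in (ii) is at most $\sum_{j\ge J}(w_j-w_{j+1})Y_{j+1}$. This is the tail of an a.s.\ convergent series, because $\sum(j+1)(w_j-w_{j+1})=\sum w_j<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:marg}}
By Lemma \ref{le:tail}(i), $(V_k)$ is tight. By A2, $\E\|P^\ell_{\theta_k}(X_k,\cdot)-\pi\|_\tv\to0$ as $\ell\to\infty$, uniformly in $k$. Now B1 and \eqref{eq:freeze} give convergence in total variation. Lemma \ref{le:tail}(i) and $\pi(\psi(V))<\infty$ upgrade it to the $\psi(V)$-norm. \qed

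\subsection{Proof of Theorem \ref{th:slln}}
Let $E=\{V\le a\}$ with $\pi(E)>0$, and let $G_\theta$ be the kernel of Lemma \ref{le:poisson} for $P_\theta$. A1 gives $G_\theta\phi(V)\le V+b/\rho$. Decomposing at the first visit to $E$,
\[
G_\theta\un_E\le\sup_EG_\theta\un_E\le(a+b/\rho)/\phi(1).
\]
The function $f_E=(f-\pi(f\mid E))\un_E$ is bounded and centered. Hence the solutions $g_\theta=G_\theta f_E$ are bounded uniformly in $\theta$.

Apply \eqref{eq:block} on consecutive blocks of fixed length $\ell$. The martingale differences are bounded, so their averages tend to zero a.s. With B2 we obtain $\limsup_n|n^{-1}\sum_{k<n}f_E(X_k)|\le C/\ell$, with $C$ independent of $\ell$. So these averages tend to zero. Finally let $a\to\infty$ in
\[
f-\pi(f\mid E)=f_E+(f-\pi(f\mid E))\un_{E^c}
\]
and use Lemma \ref{le:tail}(ii). \qed

\subsection{Proof of Proposition \ref{pr:B2}}
The variables $D_{k+m}-\E[D_{k+m}\mid\F_k]$ split into $m$ bounded martingale difference sequences, so their averages vanish a.s. Hence
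\[
\limsup_nn^{-1}\sum_{k\le n}D_k\le\eta+2\limsup_nn^{-1}\sum_{k\le n}\un_{\{V_k>a\}} .
\]
Apply Lemma \ref{le:tail}(ii) with $\psi=1$, and let $a\to\infty$, $\eta\to0$. \qed

\appendix

\section{Proof of Theorem \ref{th:AM}}

Fix
\[
\gamma=\frac\lambda{200},\quad\delta=\frac{\gamma\wedge1}{100(d+2\kappa)},\quad p>\max\Big(2N+\frac{N+1}\delta,\ \frac{128d}\gamma,\ 20N+6\Big).
\]
``Eventually'' means almost surely for all large indices. Write $|z|_\Gamma^2=z^T\Gamma^{-1}z$ and $|z|_n=|z|_{\Gamma_n}$. Note that D1 implies $\pi(x)\le C(1+|x|)^\kappa$.

Let $h(x)=(x,xx^T)\in\R^N$ and $S_n=\sum_{k\le n}h(X_k)$. Then $\Gamma_n=\Gamma_n(S_n)$ for $n\ge n_0$, where for $s=(s',s'')$
\[
\Gamma_n(s)=\epsilon\,\Id+n^{-1}\big(s''-s's'^T/(n+1)\big).
\]
If $\Gamma_n(s)$ is not positive definite, let $P_{\Gamma_n(s)}$ be the identity. A step of $(X_n,S_n)$ first moves $x$ by a $\pi$-invariant kernel at fixed $s$, and then translates $s$ by $h(x)$ at fixed $x$. \emph{Both operations preserve $\pi\otimes\mathrm{Leb}$.}

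\subsection{A polynomial bound}

\begin{lemma}\label{le:apriori}
Eventually $\max_{k\le n}|X_k|\le n^\delta$. If $\pi(|f|)<\infty$, then eventually $|f(X_n)|\le n^{2N+2}$.
\end{lemma}
\begin{proof}
Infinitely many moves are accepted a.s. Indeed, along a path that stays at one point, $\Gamma_n\to\epsilon\,\Id$ and the acceptance probability has a positive limit.

Fix $m\ge n_0$ and a pattern of acceptances up to time $m$ with $r>N$ accepted points $y_1,\dots,y_r$. These points have an absolutely continuous joint law. Moreover $X_m=y_r$ and $S_m=t_0h(x_0)+\sum_it_ih(y_i)$, with fixed $t_i\ge1$. The partial derivatives of $h$, taken over all points, span $\R^N$. Hence the polynomial map $(y_1,\dots,y_{r-1})\mapsto\sum_{i<r}t_ih(y_i)$ is a submersion at some point, and so almost everywhere. On this pattern, $(X_m,S_m)$ therefore has a density with respect to $\pi\otimes\mathrm{Leb}$.

Up to a null set, the sample space is thus a countable union of events $\Omega'\in\F_m$, with $m$ varying, on which this density is bounded by a constant $M$. By invariance,
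\[
\PP(\Omega',(X_n,S_n)\in\cdot)\le M\,\pi\otimes\mathrm{Leb},\qquad n\ge m.
\]
If $|X_n|=\max_{k\le n}|X_k|>n^\delta$, then $|S_n|\le Cn|X_n|^2$. On $\Omega'$ this event has probability at most
\[
CM\int_{|x|>n^\delta}(n|x|^2)^Nd\pi\le CMn^{N-\delta(p-2N)},
\]
which is summable. This proves the first claim. Similarly, on $\Omega'$ the event $\{|S_n|\le n^2,\ |f(X_n)|>n^{2N+2}\}$ has probability at most $CM\pi(|f|)n^{-2}$.
\end{proof}

We have $\mu_{n+1}-\mu_n=(X_{n+1}-\mu_n)/(n+2)$ and
\begin{equation}\label{eq:rec}
(n+1)\Gamma_{n+1}=n\Gamma_n+\epsilon\,\Id+\tfrac{n+1}{n+2}(X_{n+1}-\mu_n)(X_{n+1}-\mu_n)^T .
\end{equation}
On $\{\Gamma\succeq\epsilon\,\Id\}$, the map $\Gamma\mapsto q_\Gamma\in L^1$ is Lipschitz, by Pinsker's inequality. So, eventually,
\begin{equation}\label{eq:speed}
\|\Gamma_n\|\le Cn^{2\delta},\qquad|\mu_n-\mu_{n-1}|+\|\Gamma_n-\Gamma_{n-1}\|+D_n\le Cn^{-1+2\delta}.
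\end{equation}

\subsection{Local equilibrium}
Define the open ellipsoids and the balls
\begin{gather*}
E_k=\{|x-\mu_k|_k^2<\gamma\log k\},\qquad E_k'=\{|x-\mu_k|_k^2<2\gamma\log k\},\\
B_k=\{|x|\le(\log k)^{1/4}\}.
\end{gather*}
We will use
\begin{equation}\label{eq:cheb}
\sum_{i\le n}|X_i-\mu_n|_n^2=n\operatorname{tr}(\Gamma_n^{-1}\Sigma_n)\le nd .
\end{equation}
In particular, for large $k$, $E_k$ contains some $X_i$, and so $\pi(E_k)>0$. For a perfect square $k=j^2$, let $I_k$ be the block of times $[j^2,(j+1)^2)$. Let $k(t)$ be the start of the block containing $t$.

\begin{lemma}\label{le:local}
Let $F_k=E_k$ for all $k$, or $F_k=E_k'$ for all $k$. For large $k$, on the event $\{\max_{i\le k}|X_i|\le k^\delta\}$, there is a probability $\nu_k$ such that
\begin{equation}\label{eq:minor}
P_{\Gamma_k}(x,\cdot)\ge k^{-1/20}\nu_k,\qquad x\in F_k\cap\X .
\end{equation}
If $f_k$ are deterministic functions with $|f_k|\le k^{1/20}$ on $\{|x|\le k^{2\delta}\}$, then eventually, along squares $k$,
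\begin{equation}\label{eq:local}
\Big|\sum_{i\in I_k}\big(f_k(X_i)-\pi(f_k\mid F_k)\big)\un_{F_k}(X_i)\Big|\le k^{2/5}.
\end{equation}
\end{lemma}
\begin{proof}
On the stated event, $F_k\subset\{|x|\le k^{2\delta}\}$. Let $H=\sup_{F_k}\pi$, and let $\widetilde F$ be the unit neighbourhood of $F_k$. For $x\in F_k$ and $y\in\widetilde F$ we have $|y-x|_k^2\le10\gamma\log k$. So accepted moves from $x$ have density at least $ck^{-d\delta-1/40}(1\wedge\pi(y)/H)$ on $\widetilde F$. Applying D1 at a point of $F_k$ where $\pi\ge H/2$ gives $\int_{\widetilde F}(1\wedge\pi/H)\ge ck^{-2\kappa\delta}$. Since $(d+2\kappa)\delta\le1/100$, this proves \eqref{eq:minor}.

Lemma \ref{le:poisson} with $\Cs=F_k$ now gives a Poisson solution for the summand in \eqref{eq:local}, bounded by $2k^{1/10}$. In \eqref{eq:block} we have $\ell\le3\sqrt k$, so the right side is eventually $O(k^{1/10+2\delta})$ by \eqref{eq:speed}. The martingale sum is eventually at most $k^{1/10+1/4}\log k$, by Azuma's inequality and Borel--Cantelli.
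\end{proof}

\subsection{No escape to infinity}
Fix $r$ so large that $B=\{|x|\le r,\ \pi(x)\ge1/r\}$ has $\pi(B)\ge1/2$.

\begin{lemma}\label{le:noescape}
Eventually $B_{2n}\subset E_n'$, and the chain visits $B$ at least $n/20$ times in $(n/4,n/2]$.
\end{lemma}
\begin{proof}
By \eqref{eq:rec},
\[
\det((i+1)\Gamma_{i+1})\ge\det(i\Gamma_i)\Big(1+\frac{|X_{i+1}-\mu_i|_i^2}{2i}\Big),
\]
and the last fraction tends to zero. Taking logarithms, summing and using \eqref{eq:speed}, we get
\[
\sum_{n/4<i\le n/2}|X_i-\mu_{i-1}|_{i-1}^2\le(4+o(1))\,d\delta\,n\log n .
\]
By \eqref{eq:speed}, each summand differs from $|X_i-\mu_{k(i)}|_{k(i)}^2$ by $o(1)$. Since $d\delta/\gamma\le1/100$, eventually at most $n/16$ of these times have $X_i\notin E_{k(i)}$. Put $n_k=\sum_{i\in I_k}\un_{E_k}(X_i)$. Summing over the blocks inside $(n/4,n/2]$, we obtain
\begin{equation}\label{eq:occ}
\sum_kn_k\ge n/8 .
\end{equation}

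Apply \eqref{eq:local} to the monomials of degree at most two. The polynomial $Q_n(x)=|x-\mu_n|_n^2$ has coefficients $O(n^{2\delta})$, so \eqref{eq:cheb} gives
\[
\sum_kn_k\,\pi(Q_n\mid E_k)\le nd+O(n^{9/10+2\delta})\le2nd .
\]
Hence some $k\in(n/4,n/2]$ has $\pi(Q_n\mid E_k)\le16d$. For this $k$, Markov's inequality yields
\[
\pi(E_n)\ge\Big(1-\frac{16d}{\gamma\log n}\Big)\pi(E_k).
\]
Let $a=32d/\gamma$. Since $a\log2>16d/\gamma$, eventually $(\log n)^a\pi(E_n)\ge(\log k)^a\pi(E_k)$. By induction, $\liminf_n(\log n)^a\pi(E_n)>0$ a.s.

On the other hand $\pi(B_n^c)\le C(\log n)^{-p/4}$, and $p>4a$. So eventually $E_n$ meets $B_n$. The diameter of $B_{2n}$ in the norm $|\cdot|_n$ is $O((\log n)^{1/4})$, which proves $B_{2n}\subset E_n'$.

Finally, \eqref{eq:local} with $F_k=E_k'$ and $f_k=\un_B$ gives at least $n_k/2-k^{2/5}$ visits to $B$ during $I_k$. Sum and use \eqref{eq:occ}.
\end{proof}

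\subsection{A polylogarithmic density bound}
Put $L=\log n$. Let $\tau=\tau_n$ be the first $m>n/4$ such that $X_{m-1},X_m\in B$ and $X_m\ne X_{m-1}$. Define
\[
\Omega_n=\{\tau\le n,\ |\mu_{\tau-1}|_{\tau-1}^2\le2\gamma L\},\qquad W_t=\frac1{nL}\sum_{i=\tau}^t|X_i|^2 .
\]
While the path stays in $\{|x|\le n^\delta\}$, each visit to $B$ is followed by an accepted move into $B$ with probability at least $cn^{-d\delta}$. Also $0\in E_k'$ eventually. So Lemmas \ref{le:apriori} and \ref{le:noescape}, with Borel--Cantelli, show that $\Omega_n$ holds eventually.

\begin{lemma}\label{le:density}
For each $J>0$ there is $C$ such that, for large $n$, all $t\le2n$ and all bounded $g\ge0$,
\[
\E\big[\un_{\Omega_n}\un_{\{\tau\le t\}}\,g(X_t)e^{-W_t}\big]\le CL^{5N}\pi(g)+Cn^{-J}|g|_\infty .
\]
\end{lemma}
\begin{proof}
Condition on $\F_{m-1}$ and on $\{\tau=m\}\cap\Omega_n$, where $m\le t$. Write $s_0=S_{m-1}$. On $B\times B$, the density of an accepted move is comparable to $(\det\Gamma_{m-1})^{-1/2}$, with constants depending only on $B,\lambda,\epsilon$. Hence the conditional law of $X_m$ is at most $C\pi$.

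Set $e(s)=\exp(-\operatorname{tr}(s''-s_0'')/(nL))$ and define
\begin{gather*}
G_t(x,s)=g(x)e(s),\qquad G_i(x,s)=\int P_{\Gamma_i(s)}(x,dy)\,G_{i+1}(y,s+h(y)),\\
F(u)=\int\pi(dx)\,G_m(x,s_0+u+h(x)).
\end{gather*}
It suffices to bound $F(0)$. We bound the mean of $F$ near $0$, and then show that $F$ is close to a polynomial of degree $O(L)$.

\emph{Step 1: the domain.} Let $w=n/L^2$, and for $m\le i\le t$ let
\[
U_i=\Big\{s_0+u+\sum_{j=m}^ih(x_j):\ x_j\in\R^d,\ u\in\R^N,\ |u|<w\Big\}.
\]
Then $U_i+h(y)\subset U_{i+1}$. For $s\in U_t$ we have $|s-s_0|\le C(n+\sum|x_j|^2)$. Therefore $e(s)\le C\exp(-c|s-s_0|/(nL))$ on $U_t$, and
\begin{equation}\label{eq:vol}
\int_{U_t}(e+e^2)\,ds\le C(nL)^N .
\end{equation}

Let $s=s_0+\sum_{j=m}^ih(x_j)$, $\mu=s'/(i+1)$ and $\Gamma=\Gamma_i(s)$. Keeping only the first $m$ points in the empirical covariance gives
\[
i\Gamma\succeq(m-1)\Gamma_{m-1}+m(\mu_{m-1}-\mu)(\mu_{m-1}-\mu)^T .
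\]
Since $i\le9(m-1)$, the definition of $\Omega_n$ implies $|\mu|_\Gamma\le C\sqrt L$. For complex $u=(u',u'')$,
\[
\Gamma_i(s+u)-\Gamma=i^{-1}\big(u''-u'\mu^T-\mu u'^T-u'u'^T/(i+1)\big).
\]
Hence, for $|u|\le2w$,
\begin{equation}\label{eq:rel}
\big\|\Gamma^{-1/2}(\Gamma_i(s+u)-\Gamma)\Gamma^{-1/2}\big\|\le CL^{-3/2}.
\end{equation}

\emph{Step 2: complex kernels.} For an even integrable function $k$, set
\[
A_k\varphi(x)=\int k(y-x)\Big(1\wedge\frac{\pi(y)}{\pi(x)}\Big)(\varphi(x)-\varphi(y))\,dy .
\]
Thus $P_\Gamma=\Id-A_{q_\Gamma}$. By \eqref{eq:rel}, the Gaussian formula continues $q_{\Gamma_i(s)}$, and hence $P_{\Gamma_i(s)}$, holomorphically to the tube $U_i+\mathrm i\{|\sigma|<w\}$. By backward induction, $G_i$ is bounded and holomorphic in $s$ on this tube. So $F$ is holomorphic on $\{u\in\mathbb C^N:|u|<w\}$.

Fix $s\in U_i$ and $|\sigma|<w$. Let $q=q_{\Gamma_i(s)}$ and $q'=q_{\Gamma_i(s+\mathrm i\sigma)}$, and let $\Gamma$ be the unperturbed matrix of Step 1. By \eqref{eq:rel},
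\[
|\log(q'/q)(z)|\le CL^{-3/2}(1+|z|_\Gamma^2).
\]
Splitting at $|z|_\Gamma^2=8\lambda L$, we can write $q'=q+q_1+q_2$, where $q_1,q_2$ are even, $|q_1|\le q/5$ and $\|q_2\|_{L^1}\le C/n$. In $L^2(\pi)$,
\[
\langle A_k\varphi,\chi\rangle=\frac12\iint k(y-x)\,(\pi(x)\wedge\pi(y))\,(\varphi(x)-\varphi(y))\,\overline{(\chi(x)-\chi(y))}\,dx\,dy .
\]
In particular $\|A_{q_2}\|\le C/n$.

The kernel $\Id-A_q$ is a nonnegative operator (see \cite{Ba}). Indeed, its rejection part is nonnegative, $q$ is a positive definite function, and $\pi(x)\wedge\pi(y)=\int_0^\infty\un_{\{\pi(x)>v\}}\un_{\{\pi(y)>v\}}dv$. So $\mathcal E(\varphi)=\langle A_q\varphi,\varphi\rangle\le\|\varphi\|^2$. With $A=A_{q+q_1}$, the Cauchy--Schwarz inequality gives
\[
\operatorname{Re}\langle A\varphi,\varphi\rangle\ge\tfrac45\mathcal E(\varphi),\qquad\|A\varphi\|^2\le\tfrac{36}{25}\mathcal E(\varphi).
\]
Since $36/25<8/5$, $\Id-A$ is a contraction. Therefore
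\begin{equation}\label{eq:contr}
\|P_{\Gamma_i(s+\mathrm i\sigma)}\|_{L^2(\pi)\to L^2(\pi)}\le1+C/n .
\end{equation}

\emph{Step 3: integral bounds.} By \eqref{eq:contr} and translation invariance of $ds$, the quantity $\int_{U_i}\int|G_i(x,s+\mathrm i\sigma)|^2\pi(dx)\,ds$ is at most $(1+C/n)^2$ times its value at $i+1$. For $\sigma=0$, the same argument applies in $L^1$ with constant $1$. By \eqref{eq:vol}, integrating over real $u$,
\[
\int_{|u|<w}|F(u+\mathrm i\sigma)|^2du\le C(nL)^N|g|_\infty^2,\qquad\int_{|u|<w}F(u)\,du\le C(nL)^N\pi(g).
\]
Integrate the first bound over $\sigma$. The sub-mean value inequality then gives $|F|\le CL^{2N}|g|_\infty$ on the complex ball of radius $w/2$.

\emph{Step 4: evaluation at $0$.} Let $T$ be the Taylor polynomial of $F$ at $0$ of degree $M=\lceil(J+1)\log_2n\rceil$. Cauchy's estimates on complex lines give $|F-T|\le CL^{2N}n^{-J-1}|g|_\infty$ for $|u|\le w/4$.

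Let $K$ be the centered real cube of side $w/(4\sqrt N)$. Markov's inequality for polynomials states that $\sup_K|\nabla T|\le CM^2w^{-1}\sup_K|T|$. So $|T|\ge\frac12\sup_K|T|$ on a proportion at least $cM^{-2N}$ of $K$. Since $F\ge0$ on $K$,
\[
F(0)=T(0)\le CM^{2N}w^{-N}\int_K|T|\le CL^{5N}\pi(g)+Cn^{-J}|g|_\infty .\qedhere
\]
\end{proof}

\subsection{Conclusion}
In this subsection $n$ runs through the powers of $2$. Let $g_n\ge0$ satisfy $|g_n|_\infty\le n^C$ and $\sum_nL^{5N}\pi(g_n)<\infty$. Summing the expectations in Lemma \ref{le:density}, with $J$ large, gives
\begin{equation}\label{eq:dyadic}
n^{-1}\sum_{t=\tau}^{2n}g_n(X_t)e^{-W_t}\to0\qquad\text{a.s.}
\end{equation}
Take first $g_n(x)=|x|^2\un_{\{L^{1/4}<|x|\le n\}}$, which is allowed because $p>20N+6$. Suppose that $W_t$ first exceeds $1$ at some $t\le2n$. For large $n$, Lemma \ref{le:apriori} gives $W_t\le2$, and then \eqref{eq:dyadic} gives $W_t\le2L^{-1/2}+o(1)$, a contradiction. So eventually $W_{2n}\le1$, and \eqref{eq:dyadic} holds without the exponential factor.

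\subsubsection{The strong law}
Writing $f=(f^++1)-(f^-+1)$, we may assume $f\ge1$. Let $f_k=f\un_{B_k}\un_{\{f\le k^{1/20}\}}$ and
\[
g_n=(f-f_{n/2})\un_{\{f\le(2n)^{2N+2}\}} .
\]
If $g_n(x)>0$, then $L\le C(1+|x|^4+\log f(x))$. Hence
\[
\sum_nL^{5N}\pi(g_n)\le C\int f\,(1+|x|^4+\log f)^{5N+1}d\pi<\infty .
\]
By Lemma \ref{le:apriori}, eventually $(f-f_{k(t)})(X_t)\le g_n(X_t)$ for all $n<t\le2n$. So \eqref{eq:dyadic} shows that the averages of $(f-f_{k(t)})(X_t)$ tend to zero a.s.

For $f=1$, this says that the times with $X_t\in B_{k(t)}$ have density one. The same therefore holds for the times with $X_t\in E'_{k(t)}$. Finally, by \eqref{eq:local} and $B_k\subset E_k'$,
\[
\sum_{t\in I_k}f_k(X_t)=\frac{\pi(f_k)}{\pi(E_k')}\sum_{t\in I_k}\un_{E_k'}(X_t)+O(k^{2/5}),
\]
and the ratio tends to $\pi(f)$. An incomplete last block contributes $O(k^{11/20})$. This proves (ii). Applying it to the coordinates of $h$ gives (iii).

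\subsubsection{The marginals}
Lemma \ref{le:density} with $g=\un_{B_n^c}$, together with $\PP(\Omega_n,\ W_{2n}\le1)\to1$, gives $\PP(X_t\notin B_t)\to0$.

Let $\ell=\lfloor t^{1/3}\rfloor$ and $k=t-\ell$. With probability tending to one, \eqref{eq:minor} holds on $B_t\cap\X$. Given $\F_k$, run two $P_{\Gamma_k}$-chains $Y$ and $Y'$, started from $X_k$ and from $\pi$. When \eqref{eq:minor} holds, couple them with probability $k^{-1/20}$ at each simultaneous visit to $B_t$. Distinguishing whether there are at least $\ell/2$ such visits,
\[
\PP(Y_\ell\ne Y_\ell')\le o(1)+(1-k^{-1/20})^{\ell/2}+\frac2\ell\sum_{i<\ell}\big\{\PP(Y_i\notin B_t)+\pi(B_t^c)\big\}.
\]
By \eqref{eq:speed} and \eqref{eq:freeze} with $\eta=Ct^{-1+2\delta}$, the laws of $Y_i$ and $X_{k+i}$ differ by $o(1)$ in total variation, uniformly in $i\le\ell$. So the right side tends to zero, and (i) follows. \qed

\section{Proof of Theorem \ref{th:counter}}

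The idea is that a long jump inflates the proposal, which slows all later moves. The chain can then be trapped in a spike lighter than the one it came from. While it waits, the proposal shrinks again and the way back closes.

Rescale so that $\epsilon=1$, and put $\omega(x)=e^{-x^2/(2\lambda)}$.

\subsection{Construction}
The density is constant on each of a family of disjoint discs, called \emph{cells}, and zero elsewhere. The cells are grouped in stages $j\ge j_0$, where $j_0\equiv2\pmod3$ is large. Stage $j$ is \emph{short}, \emph{special} or \emph{long} according as $j\equiv0,1$ or $2\pmod 3$. For stage $j$, put
\[
A=j^2,\qquad R=A^{40},\qquad r=\begin{cases}A&\text{(short)},\\R&\text{(otherwise)},\end{cases}\qquad\omega=\omega(r).
\]
Superscripts $\pm$ refer to stages $j\pm1$. The direction $e$ of the stage alternates between the two coordinate vectors, and its corner $z$ satisfies $z^+=z+3re$.

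The stage has cells $c_0,\dots,c_5$, where $c_5$ is the cell $c_0$ of the next stage. The cell $c_0$ is located at $z$. Given its mass $m_0$ and area $v_0$, set
\[
(M,H,T)=\begin{cases}(A^{-30}m_0,\ A^{31},\ A^{30}/v_0)&\text{(special)},\\(m_0,\ 1,\ r^{10}/(\omega v_0))&\text{(otherwise)}.\end{cases}
\]
The other cells are as follows. In non-special stages, $c_1$ is $c_0$ itself.
\[
\begin{array}{c|c|c|c}
\text{cell}&\text{position}&\text{mass}&\text{area}\\\hline
c_1&z&M&v_1=Hr^{10}/(\omega T)\\
c_2&z+re&r^{-10}M&v_1\\
c_3&z+re&M&v_3=A\omega v_1\\
c_4&z+re&A^5M&v_4=A^3r/T\\
c_5&z+3re&A^9M&v_5=A^2r/T
\end{array}
\]
We have $T/T^-\asymp A^{27}$ in special stages and $T/T^-\ge\omega^{-1/2}$ in the others. So $\log T$ grows at least like $j^{161}$, whereas $\log(1/\omega)=O(j^{160})$. Taking the first area small enough, all areas in stage $j$ are therefore at most $R^{-30}$. We place each cell within $R^{-10}$ of its listed position.

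Over three stages, $m_0$ is multiplied by a factor of order $A^{-3}$, while positions grow polynomially in $j$. After normalization, $\pi$ is thus a locally bounded density with all moments. Start the chain in the first cell.

\subsection{Transition probabilities}
Constants below do not depend on $j$ or $j_0$. ``Negligible'' means $O(A^{-K})$ for every $K$. Moves within a cell are ignored.

Consider a cell of mass $m$ and area $v$, and another of mass $m'$ and area $v'$, at displacement $x$ with $|x|=O(R)$. The one-step probability of moving from the first to the second, or \emph{rate}, is of order
\begin{equation}\label{eq:rate}
(\det\Gamma)^{-1/2}\,e^{-|x|_\Gamma^2/(2\lambda)}\min(v',vm'/m).
\end{equation}
For either coordinate $a$, $x_a^2/\Gamma_{aa}\le|x|_\Gamma^2\le|x|^2$.

From a cell of stage $j$, the number of cells with $|x_a|\le y$ is $O(1+y)$, and their mass ratios are at most $A^Ce^y$. Bounding the proposal density by its maximum on each cell and summing, we get, for $y\ge A$ and $\Gamma_{aa}\le1.01$,
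\begin{equation}\label{eq:remote}
\text{total rate to the cells with }|x_a|\ge y\quad\le\quad v\,\omega(y)^{0.9}.
\end{equation}

\subsection{One stage}
Put $T_*=\min((R^-)^{10}T^-,\,T/A)$, with $T_*=0$ in the first stage. Say that stage $j$ \emph{succeeds} if the chain
\begin{itemize}
\item visits $c_0,\dots,c_5$ in this order, and no other cell;
\item enters $c_2$ at a time $n\in[T/A,2AT]$;
\item enters $c_5$ by time $3n$, and is still there at time $T_*^+$.
\end{itemize}
We show that, given success of the earlier stages, failure has probability $O(1/A)$.

At times $t\ge T_*$, the positions occupied before reaching $z$ contribute at most $R^{-7}$ to the empirical second moment about $z$ in direction $e$. They contribute at most $A^{-20}$ in the other direction. For a non-special stage, this holds because they occupy a time $O(AT^-)$ and lie within $O(jR)$ of $z$. For a special stage, the preceding short stage contributes $O(A^4T^-/T)$ orthogonally to $e$, and the earlier ones are negligible.

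Consequently, along the prescribed route, the diagonal entry of $\Gamma$ orthogonal to $e$ stays below $1.01$, and $\det\Gamma\asymp\Gamma_{ee}$. Also $\Gamma_{ee}\le1+Cr^{-7}$ up to time $n+Tr^{-10}$. Until then, \eqref{eq:rate} has $\det\Gamma\asymp1$ and a Gaussian factor of order $\omega$ for the displacements $\pm re$.

\emph{At $c_0$.} The rate to the next cell ($c_1$ if the stage is special, $c_2$ otherwise) is of order $1/T$. In a special stage, all other cells are covered by \eqref{eq:remote} with $y=A$. In the other stages, the rates to $c_3,c_4$ are $O(\omega(v_3+v_4))$, and the remaining cells are covered by \eqref{eq:remote} with $y=1.8r$. All these rates are negligible relative to $1/T$. So, with probability $1-O(1/A)$, the chain makes the correct move at a time in $[T/A,AT]$.

\emph{At $c_1$, in a special stage, and at $c_2$.} From $c_1$, the forward rate is of order $H/T$. The rate back to $c_0$ is $O(v_0)=O(H/(AT))$, and the rates to $c_3,c_4$ are negligible relative to $1/T$. From $c_2$, the forward rate is of order $v_3$. The rates to $c_0,c_1,c_4$ are $O(\omega v_1+v_4)=O(v_3/A)$.

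From either cell, \eqref{eq:remote} with $y=1.8r$ covers all remaining cells, except those of the preceding short stage when the present stage is special. These have areas at most $v_1^-$ and transverse distance at least $2r^-$. Their rates are $O(v_1^-(\omega^-)^3)$, again negligible relative to $1/T$. So, with probability $1-O(1/A)$, the chain makes the correct moves, spending at most $T$ steps in $c_1$ and at most $A/v_3\le Tr^{-10}$ steps in $c_2$.

\emph{The remaining cells.} From now on the current area is at most $A^C/T$, and the time is at most $R^{10}T$. Cells off the line $z+\R e$ have transverse distance at least $A$. By \eqref{eq:remote}, the probability of moving to one of them is negligible. The cells on the line are $c_0,\dots,c_5$, together with $c_1^+$ if the next stage is special. Along the prescribed route,
\[
\Gamma_{ee}\asymp1+\frac{r^2(t-n)}n\quad(n\le t\le3n),\qquad\Gamma_{ee}\asymp1+\frac{r^2n}t\quad(t\ge3n).
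\]
In particular,
\begin{equation}\label{eq:slow}
\sum_{n\le t\le3n}(\det\Gamma_t)^{-1/2}\le Cn/r .
\end{equation}

\emph{At $c_3$.} Up to time $n+n/A$, the Gaussian factor to the other positions on the line is at most $e^{-cA}$, so moves to them are negligible. The ratio of the rates to $c_2$ and to $c_4$ is $O(v_3r^{-10}/v_4)=O(H/(A^2r))=O(1/A)$. The forward rates over this period sum to at least $cv_4n/(Ar)\ge cA$. So the chain moves to $c_4$ by time $n+n/A$, with probability $1-O(1/A)$.

\emph{At $c_4$.} During $[2n,3n]$ the rate to $c_5$ is at least $cv_5/r$, and these rates sum to at least $cA$. Every other cell on the line has mass at most $M$, except $c_0$ in a special stage. By \eqref{eq:slow}, the probability of moving to a cell of mass at most $M$ by time $3n$ is $O(v_4A^{-5}n/r)=O(1/A)$. For the special $c_0$, it is $O(v_0n/r)=O(A^{31}/R)$. So the chain enters $c_5$ by time $3n$, with probability $1-O(1/A)$.

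\emph{At $c_5$.} The cells $c_0,\dots,c_4$ are at distance at least $2r$, and
\[
\sum_{3n\le t\le R^{10}T}(\det\Gamma_t)^{-1/2}e^{-2r^2/(\lambda\Gamma_{ee})}\le Cn/r .
\]
Indeed, for a large constant $K$, the terms with $t\le Kr^2n$ are $O(r^{-1}(t/n)^{1/2}e^{-ct/n})$. The later terms have $\Gamma_{ee}\le1.1$ and are at most $\omega^3$.

Together with \eqref{eq:slow}, this bounds the probability of returning to $c_1,\dots,c_4$ by $O(v_5A^{-4}n/r)=O(1/A)$. The probability of returning to a special $c_0$ is $O(v_0n/r)=O(1/A)$. If the next stage is special, the rate to $c_1^+$ is $O(1/T^+)$, so that move occurs before $T_*^+$ with probability $O(1/A)$. This completes the stage.

\subsection{Conclusion}
All stages succeed with probability at least $1-C\sum_{j\ge j_0}j^{-2}$, which exceeds $1/2$ for large $j_0$. On this event $|X_n|\to\infty$. \qed

\end{document}
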